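\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1.2in, right=1.2in, top=1.1in, bottom=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Large monochromatic components in dense\\ bipartite graphs: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio, Krueger, and S\'ark\"ozy proved that an $r$-edge colored bipartite graph with parts of sizes $m$ and $n$ has a monochromatic component of order at least $\frac{m+n}{r}$, provided that its degrees are large enough. Their degree condition is sharp for $r=2$, and for $r\geq 3$ it was later improved by F\"uredi and Luo. We give short proofs of these results. Two colors are handled by two applications of K\H{o}nig's theorem. For general $r$, a single quadratic identity replaces the earlier stability arguments and yields the bound of F\"uredi and Luo. We also show by a small example that the conjectured extension of the two-color theorem fails for four colors.
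\end{abstract}

\section{Introduction, results}

For a graph $G$ we write $V(G)$ for its vertex set, $e(G)$ for its number of edges, and $N(v)$ for the neighborhood of a vertex $v$. An $(X,Y)$-bipartite graph has nonempty parts $X$ and $Y$. The smallest degree of a vertex in $X$ is $\delta(X,Y)$, and the smallest degree of a vertex in $Y$ is $\delta(Y,X)$. In an edge colored graph, a {\em monochromatic component}, or simply a {\em component}, is a connected component of the spanning subgraph formed by one color. We treat components as vertex sets, but components of different colors are always counted separately. Single vertices are allowed, so the components of each color partition $V(G)$.

Gy\'arf\'as \cite{GY} showed that an $r$-edge colored $K_{m,n}$ always has a component of order at least $\frac{m+n}{r}$. Proofs by the Cauchy-Schwarz inequality were found by Mubayi \cite{MU} and by Liu, Morris, and Prince \cite{LMP}. DeBiasio, Krueger, and S\'ark\"ozy \cite{DKS} asked how far the degrees can be lowered without losing this conclusion. Their main result has two parts, and we reprove both. The first concerns two colors.

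\begin{theorem}[{\cite[Theorem 1.4]{DKS}}]\label{two}
Every $2$-edge colored $(X,Y)$-bipartite graph with $|X|=m$, $|Y|=n$, $\delta(X,Y)>\frac23 n$, and $\delta(Y,X)>\frac23 m$ has a monochromatic component of order at least $\frac{m+n}{2}$.
\end{theorem}

As observed in \cite{DKS}, blow-ups of an alternately colored $6$-cycle show that the constant $\frac23$ is optimal. The second part concerns any number of colors. We state it with the best bound we know of.

\begin{theorem}[\cite{DKS}, \cite{FL}]\label{many}
Let $r\geq 2$ and $1\leq m\leq n$ be integers, and put $\gamma=\frac{m/n}{r^3}$. Every $r$-edge colored $(X,Y)$-bipartite graph with $|X|=m$, $|Y|=n$, $\delta(X,Y)\geq(1-\gamma)n$, and $\delta(Y,X)\geq(1-\gamma)m$ has a monochromatic component of order at least $\frac{m+n}{r}$.
\end{theorem}

This contains \cite[Theorem 1.6]{DKS}, where $\gamma$ has the smaller value $\frac{(m/n)^3}{128r^5}$. The value above was obtained for $r\geq 3$ by F\"uredi and Luo \cite{FL}. (A further theorem in \cite{DKS}, with an additive degree condition, is not considered here.)

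The original proof of Theorem \ref{two} fixes a largest component and then distinguishes cases according to how many components of the other color are needed to cover two associated sets. We keep only its opening observation \cite[Claim 2.1]{DKS}, which is reproved as Claim \ref{nbhd}. After that, K\H{o}nig's theorem finishes the proof in a few lines. The use of K\H{o}nig's theorem for covering by components is standard (see \cite{GY} and \cite[Proposition 2.3]{BBGGS}). Our second application of it, which covers the vertices left over by two components, is an argument that appears in work of Bispo, Kontogeorgiou, Lage, Mota, and Skarmeta \cite[Section 3]{BKLMS} on covers by three components.

For Theorem \ref{many} we follow the plan of \cite{DKS} and \cite{FL}, which builds on work of Gy\'arf\'as and S\'ark\"ozy \cite{GYS}: find a vertex in a very small component, and show that its other components cannot hold enough neighbors. In \cite{DKS} this is done with the defect form of the Cauchy-Schwarz inequality, sets of exceptional vertices, and a structural description of each color class. In \cite{FL} it takes three lemmas on real sequences, proved by Jensen's inequality, by an analysis of four cases, and by an iterative shifting of weights. Both proofs end by treating the two parts of the graph separately. Like F\"uredi and Luo, we use only the sizes of the two sides of each component. The new point is that summing the identity \eqref{identity} over all components produces the small component and controls the others at the same time, so no cases arise.

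It was conjectured in \cite[Conjecture 1.5]{DKS} that Theorem \ref{two} extends to $r$ colors, with $\frac{r}{r+1}$ in place of $\frac23$ and $\frac{m+n}{r}$ in place of $\frac{m+n}{2}$. This would have unified the two theorems, but it is false for $r=4$.

\begin{proposition}\label{example}
There is a $4$-edge colored $(X,Y)$-bipartite graph with $|X|=6$, $|Y|=24$, $\delta(X,Y)=\frac56|Y|$, and $\delta(Y,X)=\frac56|X|$ in which every monochromatic component has order at most $7<\frac{6+24}{4}$.
\end{proposition}

\subsection{Non-bipartite graphs of large minimum degree}

For completeness we include the reduction from \cite{DKS} that carries Theorem \ref{many} over to general graphs. The resulting bound is due to F\"uredi and Luo \cite{FL} for $r\geq4$. For $r=3$ the optimal condition, $\delta(G)\geq\frac56n-1$, was found by Guggiari and Scott \cite{GS} and by Rahimi \cite{RA}.

\begin{corollary}
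For $r\geq 3$, every $r$-edge colored graph $G$ of order $n$ with minimum degree at least $\bigl(1-\frac{1}{6(r-1)^3}\bigr)n$ has a monochromatic component of order at least $\frac{n}{r-1}$.
\end{corollary}

\begin{proof}
We may assume that all components of color $r$ have order less than $n/2$. Then some union of them has size between $n/3$ and $2n/3$: take one component of order at least $n/3$ if possible, and otherwise add components one at a time. This gives a partition $V(G)=X\cup Y$ with $n/3\leq|X|\leq|Y|$ and with only $r-1$ colors between $X$ and $Y$. For $\gamma=\frac{|X|/|Y|}{(r-1)^3}$ we have $\frac{n}{6(r-1)^3}\leq\gamma|X|\leq\gamma|Y|$, so Theorem \ref{many} applies to the edges between $X$ and $Y$.
\end{proof}

Sections \ref{sec:two}, \ref{sec:many}, and \ref{sec:example} contain the proofs of Theorem \ref{two}, Theorem \ref{many}, and Proposition \ref{example}, and they can be read independently.

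\section{Two colors}\label{sec:two}

K\H{o}nig's theorem \cite{KO} states that in a bipartite multigraph the maximum size of a matching equals the minimum size of a vertex cover. It is the only outside result used in this paper, and we need it in the following form.

\begin{lemma}\label{konig}
Let $S$ be a set of vertices in a $2$-edge colored graph. If among any $k+1$ vertices of $S$ some two lie in a common component, then $S$ is covered by at most $k$ components.
\end{lemma}

\begin{proof}
View each vertex of $S$ as an edge joining its red component to its blue component. The resulting bipartite multigraph has no matching of size $k+1$, so it has a vertex cover of size at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Call the graph $G$ and the colors red and blue. Assume that every component has order less than $\frac{m+n}{2}$, so that each color has at least three components.

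\begin{claim}\label{nbhd}
No component contains the whole neighborhood of a vertex.
\end{claim}

\begin{proof}
By symmetry, suppose that a red component $C$ contains $N(y)$ for some $y\in Y$. Put $X'=X\cap C$ and $Y'=Y\setminus C$. Then $|X'|>2m/3$, and $|Y'|>n/2$ because $|C|<\frac{m+n}{2}$. A vertex of $Y'$ misses fewer than $m/3$ vertices of $X'$, so any two vertices of $Y'$ have a common neighbor in $X'$. A vertex of $X'$ misses fewer than $n/3$ vertices of $Y'$, so it has a neighbor in $Y'$. All edges between $X'$ and $Y'$ are blue. Hence one blue component contains $X'\cup Y'$, which has more than $\frac{m+n}{2}$ vertices, a contradiction.
\end{proof}

In particular, both colors occur at every vertex, so every component meets $X$.

Any three vertices of $X$ have a common neighbor, and two of them are joined to it in the same color. By Lemma \ref{konig}, at most two components cover $X$. Since at least three components of each color meet $X$, this cover consists of a red component $R$ and a blue component $B$.

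Let $Z=V(G)\setminus(R\cup B)\subseteq Y$. Any two vertices of $Z$ have a common neighbor $x\in X$. Their edges to $x$ are both blue if $x\in R$, and both red if $x\in B$. By Lemma \ref{konig}, $Z$ is contained in a single component, say a red component $R'$. Thus $V(G)=R\cup R'\cup B$, and a red component $R''$ other than $R$ and $R'$ lies inside $B$. For $v\in R''$ we get $N(v)\subseteq R''\cup B=B$, contrary to Claim \ref{nbhd}.
\end{proof}

\section{$r$ colors}\label{sec:many}

In this section $G$ is an $r$-edge colored $(X,Y)$-bipartite graph with $|X|=m\leq n=|Y|$. For a component $C$, define
\[
a_C=\frac{|C\cap X|}{m},\qquad b_C=\frac{|C\cap Y|}{n},\qquad s_C=\frac{|C|}{m+n},\qquad t_C=\max\{a_C,b_C\}.
\]
Sums and minima over $C$ run through the components of all $r$ colors.

\subsection{Stability}

The next lemma says that if $G$ is nearly complete and has no large component, then some component is very small, and no component takes much more than its proportional share of either part.

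\begin{lemma}\label{stability}
Let $\gamma\geq0$. If $e(G)\geq(1-\gamma)mn$ and $s_C<1/r$ for every component $C$, then
\[
\frac12\min_C t_C+\sum_C(t_C-s_C)^2\leq\frac{n}{m}\,\gamma .
\]
\end{lemma}

\begin{proof}
Put $p=\frac{m}{m+n}$ and $q=\frac{n}{m+n}$, so that $p\leq\frac12\leq q$ and $s_C=pa_C+qb_C$. Exchange the two weights and set $w_C=qa_C+pb_C$. Since $p+q=1$, we have
\begin{equation}\label{identity}
s_Cw_C-a_Cb_C=pq\,(a_C-b_C)^2 .
\end{equation}
The components of each color partition $X$ and $Y$, so $\sum_C s_C=\sum_C w_C=r$. Every edge lies in a component, so $\sum_C a_Cb_C\geq1-\gamma$. Therefore \eqref{identity} gives
\begin{equation}\label{sum}
\gamma\geq\sum_C\Bigl(\frac{w_C}{r}-a_Cb_C\Bigr)
=\sum_C\Bigl(\frac1r-s_C\Bigr)w_C+\sum_C pq\,(a_C-b_C)^2 .
\end{equation}

As $s_C<1/r$, each color has at least $r+1$ components. Hence the positive numbers $\frac1r-s_C$ add up to at least $\frac{r(r+1)}{r}-r=1$. Since $w_C\geq p\,t_C$, the first sum on the right of \eqref{sum} is at least $p\min_C t_C$. Since $0\leq t_C-s_C\leq q|a_C-b_C|$, the second is at least $\frac pq\sum_C(t_C-s_C)^2$. Multiplying by $\frac qp=\frac nm$ and using $q\geq\frac12$ completes the proof.
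\end{proof}

\subsection{Finding the large component}

\begin{proof}[Proof of Theorem \ref{many}]
Assume that $s_C<1/r$ for every component $C$. Choose a component $C_1$ minimizing $t_C$ and a vertex $v\in C_1$. Let $C_2,\dots,C_r$ be the components of the other colors that contain $v$, and write $s_i,t_i$ for $s_{C_i},t_{C_i}$. The degree condition gives $e(G)\geq(1-\gamma)mn$, so by Lemma \ref{stability},
\begin{equation}\label{budget}
\frac{t_1}{2}+\sum_{i=2}^r(t_i-s_i)^2\leq\frac1{r^3}.
\end{equation}
Since $r\geq2$, and since $z\leq\frac1{2r^2}+\frac{r^2}{2}z^2$ for every real $z$, we have
\[
t_1\leq\frac{r^2}{2}\cdot\frac{t_1}{2}
\qquad\text{and}\qquad
t_i<\frac1r+(t_i-s_i)\leq\frac1r+\frac1{2r^2}+\frac{r^2}{2}(t_i-s_i)^2\quad(2\leq i\leq r).
\]
The components $C_1,\dots,C_r$ cover $N(v)$, which is at least a $1-\gamma$ fraction of the part opposite to $v$. Adding the bounds above and using \eqref{budget}, we obtain
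\[
1-\gamma\leq\sum_{i=1}^r t_i<\frac{r-1}{r}+\frac{r-1}{2r^2}+\frac{r^2}{2}\cdot\frac1{r^3}=1-\frac1{2r^2}.
\]
This is impossible, because $\gamma\leq\frac1{r^3}\leq\frac1{2r^2}$.
\end{proof}

\section{An example with four colors}\label{sec:example}

\begin{proof}[Proof of Proposition \ref{example}]
Let $X=\{0,1,2,3,u,v\}$, let $\pi$ be the permutation $(0\,1\,2\,3)(u\,v)$, and let the set of colors be $\mathbb Z_4$. Row $i$ of the left table is a partition of $X$ into blocks $A_{i,1},\dots,A_{i,4}$, written without braces, and $\pi(A_{i,j})=A_{i+1,j}$ for all $i\in\mathbb Z_4$. The right table lists six patterns $P_1,\dots,P_6$, each of which selects at most one block from each row $i$ of the left table.
\[
\begin{array}{c|cccc}
 & j=1&j=2&j=3&j=4\\ \hline
i=0&0u&12&3&v\\
i=1&1v&23&0&u\\
i=2&2u&30&1&v\\
i=3&3v&01&2&u
\end{array}
\qquad
\begin{array}{c|cccc}
 & i=0&i=1&i=2&i=3\\ \hline
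P_1,P_2&12&0&v&u\\
P_3&0u&1v&-&2\\
P_4,P_5&0u&23&1&-\\
P_6&0u&23&v&-
\end{array}
\]
The blocks of each pattern are disjoint and cover five elements of $X$. The values of $j$ used in the four rows of the right table are $(2,3,4,4)$, $(1,1,3)$, $(1,2,3)$, and $(1,2,4)$. So the six patterns together use each value of $j$ exactly five times.

Let $Y=\{1,\dots,6\}\times\mathbb Z_4$. Whenever $P_h$ selects $A_{i,j}$, join $(h,k)$ to every vertex of $\pi^k(A_{i,j})=A_{i+k,j}$ in color $i+k$, for each $k\in\mathbb Z_4$. Every vertex of $Y$ then has degree $5$, and its neighborhood in color $i$ is empty or a block $A_{i,j}$. Each $A_{i,j}$ is the neighborhood in color $i$ of exactly five vertices of $Y$. Hence every vertex of $X$ has degree $4\cdot5=20$, and every component has at most $2+5=7$ vertices.
\end{proof}

Replacing each vertex by the same number of copies gives arbitrarily large examples. They use four colors and have unequal parts, which leaves the following cases of the conjecture from \cite{DKS} undecided.

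\begin{problem}
Suppose that $r=3$, or that $m=n$. Must every $r$-edge colored $(X,Y)$-bipartite graph with $|X|=m$, $|Y|=n$, $\delta(X,Y)>\frac{r}{r+1}n$, and $\delta(Y,X)>\frac{r}{r+1}m$ have a monochromatic component of order at least $\frac{m+n}{r}$?
\end{problem}

\end{document}
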